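# Scaling limits of minimal factorizations of a long cycle with prescribed cycle types

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study uniform minimal factorizations of the $n$-cycle in which the cycle type of every factor is prescribed. Under a non-degeneracy condition, we show that the dual tree converges to an Inhomogeneous Continuum Random Tree. We also determine the limits of the process of coloured laminations obtained by drawing the factors one after another. The number of factors, their cycle types and their order are otherwise arbitrary. As an application, we settle the case of Boltzmann factorizations left open by Thévenin, in which the weights have infinite variance and are attracted to the Gaussian law. The proof combines an exact line-breaking construction of the dual tree with the method of reduced laminations.

## 1 Introduction

Dénes [8] proved that the cycle $\gamma_n=(1\,2\,\cdots\,n)$ can be written in $n^{n-2}$ ways as a product of $n-1$ transpositions. Féray and Kortchemski [9] initiated the geometric study of a uniform such factorization. They drew each transposition as a chord of the unit disk and found that long chords appear after about $\sqrt n$ steps. Thévenin [17] proved that the whole process of chords converges to a process encoding the Aldous–Pitman fragmentation of the Brownian Continuum Random Tree (Brownian CRT). This has since been extended to fixed genus [10] and to factorizations into cycles with Boltzmann weights [18]. In these models every factor is a single cycle, whose length is constant or governed by a fixed weight sequence. Here we allow arbitrary factors with prescribed cycle types.

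A *minimal factorization* of $\gamma_n$ is a sequence $(\sigma_1,\dots,\sigma_k)$ of permutations, none of them the identity, such that
$$\sigma_1\cdots\sigma_k=\gamma_n\qquad\text{and}\qquad\sum_{j=1}^k(n-\ell_j)=n-1 .$$
Here $\ell_j$ is the number of cycles of $\sigma_j$, fixed points included, and products are read from right to left. The list of the cycle types of $\sigma_1,\dots,\sigma_k$ is the *passport*. Minimal factorizations with a given passport were counted by Goulden and Jackson [12]. They are the monodromies of complex polynomials of degree $n$ with prescribed ramification [15].

For each $n$ we fix a passport and sample a factorization uniformly. A cycle $c$ of $\sigma_j$ has *colour* $j(c)=j$ and length $a_c$. We write $\mathcal C$ for the set of cycles of length at least $2$. Set
$$r_j=n-\ell_j,\qquad \rho_j=\frac{r_j}n,\qquad h_j=\frac{\ell_j}n,\qquad w_c=a_ch_{j(c)}-1,\qquad b_n^2=\sum_c w_c^2 ,$$
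where the last sum includes the fixed points. Let $*$ be a colour for which $\ell_j$ is minimal. For $c\in\mathcal C$ and $0\le J\le k$, set
$$x_c=\frac{(a_c-1)h_{j(c)}}{b_n},\qquad y_c=\frac{(a_c-2)h_{j(c)}}{b_n},\qquad \Lambda_n(J)=\sum_{j(c)\le J}x_c,\qquad \Gamma_n(J)=\sum_{j(c)\le J}x_cy_c .$$

### 1.1 Scaling limits of the dual trees

A factorization is encoded by its *dual tree* $T_n$. This is a rooted plane tree with $n$ white vertices and one black vertex for each $c\in\mathcal C$; see Section 2.1. The reduced tree $T_n^{(q)}$ is the subtree spanned by the root and $q$ i.i.d. uniform white vertices, with the vertices of degree two suppressed. The length of an edge of $T_n^{(q)}$ is the number of black vertices in its interior. We denote by $\mathcal T_\theta^{(q)}$ the analogous reduced tree of the plane Inhomogeneous CRT $\mathcal T_\theta$ of [4, 7], which we recall in Section 3.1.

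**Theorem 1.** *List $\mathcal C$ as $c_1,c_2,\dots$ by non-increasing value of $x_c$. Assume that, as $n\to\infty$:*

**(A.1) Non-degeneracy.** *$b_n\to\infty$ and $b_n/\ell_*\to0$.*

**(A.2) Hubs.** *For every $i\ge1$, $x_{c_i}$ converges to some $\theta_i\ge0$.*

*Then $\sum_{i\ge1}\theta_i^2\le1$. Setting $\theta_0=(1-\sum_{i\ge1}\theta_i^2)^{1/2}$, we have for every $q\geq 1$*
$$\frac1{\Lambda_n(k)}\,T_n^{(q)}\xrightarrow{\ d\ }\mathcal T_\theta^{(q)},$$
*as plane trees with labelled leaves and edge lengths.*

Condition (A.2) always holds along a subsequence. When every factor is a single cycle, (A.1) holds exactly when the longest cycle has length $o(n)$. In general, (A.1) excludes passports such as those of $z^n$ and of the Chebyshev polynomials. We do not treat these degenerate regimes.

Two special cases are close to known results. When every factor is a single cycle, $T_n$ is essentially a $\mathbf p$-tree, for which see Camarri and Pitman [7]. When $k=2$ and $\sigma_2$ is a perfect matching, $T_n$ is a subdivided plane tree with given degrees, for which see [5, 6, 16]. In general the number of colours is unbounded, and the cycles of a given colour are constrained to be disjoint. This constraint is the main difficulty.

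### 1.2 Coloured laminations

Let $\mathrm e(v)=e^{-2\pi iv}$. For $c\in\mathcal C$, let $P(c)$ be the convex hull of the points $\mathrm e(x/n)$, $x\in c$. Following [18], we represent the first $J$ factors by the *coloured lamination*
$$\mathbb L_n(J)=\Big(\mathbb S^1\cup\bigcup_{j(c)\le J}\partial P(c),\ \ \mathbb S^1\cup\bigcup_{j(c)\le J}P(c)\Big).$$
We call its first coordinate the *outline*. The distance between two such pairs is the sum of the two Hausdorff distances.

The limits $\mathbb L_\theta(\lambda,\beta,\mathcal H)$ are defined in Section 4.1, all on the same tree $\mathcal T_\theta$. Informally, one draws three kinds of objects:

- a chord for each point of a Poisson process of intensity $\lambda\in[0,\infty]$ on $\mathcal T_\theta$;
- a filled triangle for each binary branching point, independently with probability $\beta/\theta_0^2$;
- a filled polygon for each hub $i\in\mathcal H$.

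**Theorem 2.** *Assume (A.1) and (A.2). Let $I\subset\mathbb R$, and let $J_n:I\to\{0,\dots,k\}$ be non-decreasing. Assume also:*

**(A.3) Clocks.** *For every $u\in I$, we have $\Lambda_n(J_n(u))\to\Lambda(u)\in[0,\infty]$ and $\Gamma_n(J_n(u))\to\Gamma(u)$. Moreover, there is a set $\mathcal H(u)\subset\{i\geq 1:\theta_i>0\}$ such that $\mathbf 1_{\{j(c_i)\le J_n(u)\}}\to\mathbf 1_{\{i\in\mathcal H(u)\}}$ whenever $\theta_i>0$.*

*Set $\beta(u)=\Gamma(u)-\sum_{i\in\mathcal H(u)}\theta_i^2$ and $\lambda(u)=\Lambda(u)-\sum_{i\in\mathcal H(u)}\theta_i$, with $\lambda(u)=\infty$ if $\Lambda(u)=\infty$. Then the following hold.*

*(i) In the sense of finite-dimensional distributions,*
$$\big(\mathbb L_n(J_n(u)),\,u\in I\big)\xrightarrow{\ d\ }\big(\mathbb L_\theta(\lambda(u),\beta(u),\mathcal H(u)),\,u\in I\big).$$

*(ii) Suppose that $I$ is a finite union of disjoint compact intervals and that $J_n$ is càdlàg. Suppose that, on each interval, $\beta$ is continuous, $\lambda$ is either finite and continuous or identically infinite, and the indices that enter $\mathcal H(u)$ do so at distinct interior times. Then the convergence holds jointly on these intervals for the $J_1$ Skorohod topology, the limit being taken right-continuous.*

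When $I$ is finite, (A.3) also holds along a subsequence. Theorem 2 therefore describes all possible limits under (A.1). We shall see that $\beta(u)>0$ forces $\lambda(u)=\infty$, so only the hubs can be filled before the outline is complete. We also obtain the exact domain of attraction, under (A.1), of the Brownian triangulation of Aldous [3].

**Corollary 1.** *Under (A.1), the outline of $\mathbb L_n(k)$ converges in distribution to the Brownian triangulation if and only if $\max_c x_c\to0$.*

We next turn to Boltzmann factorizations. Let $\nu$ be a probability distribution on $\mathbb Z_+$ with mean $1$ and $\nu_0>0$. Among all minimal factorizations into single cycles, of arbitrary number $k$ and lengths $a_1,\dots,a_k\ge2$, sample one with probability proportional to $\frac1{k!}\prod_j\nu_{a_j-1}$. We only consider values of $n$ for which this is possible. With this normalization, the dual tree is the conditioned two-type Galton–Watson tree studied in [18].

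Thévenin [18] found the limit when $\nu$ has finite variance, and when it is attracted to a stable law of index $\alpha\in(1,2)$. The Gaussian domain of attraction with infinite variance was left open. The next result covers the whole Gaussian domain. It also describes the linear time scale, on which the triangles are filled. We write $\mathbb L_{\rm Br}(\lambda,\beta)=\mathbb L_{(1,0,\dots)}(\lambda,\beta,\varnothing)$.

**Corollary 2.** *Suppose that $V(x)=\sum_{i\le x}i^2\nu_i$ is slowly varying. Let $A_n\to\infty$ satisfy $A_n^2\sim nV(A_n)$, and set $p=1-1/V(\infty)$, so that $p=1$ when the variance is infinite. Then, for all $\varepsilon\in(0,1)$ and jointly for the $J_1$ topology,*
$$\big(\mathbb L_n(\lfloor t(1-\nu_0)A_n\rfloor\wedge k)\big)_{t\ge0}\xrightarrow{\ d\ }\big(\mathbb L_{\rm Br}(t,0)\big)_{t\ge0},\qquad \big(\mathbb L_n(\lfloor uk\rfloor)\big)_{\varepsilon\le u\le1}\xrightarrow{\ d\ }\big(\mathbb L_{\rm Br}(\infty,pu)\big)_{\varepsilon\le u\le1}.$$

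Up to a linear change of time, the first limit is the process of [17].

The strategy comes from Berzunza Ojeda, Holmgren and Thévenin [5]. They observed that a lamination-valued process is determined, up to a small uniform error, by the plane tree spanned by finitely many random vertices. No bound on the height of the tree is then needed. As in [5], we also treat the hubs separately and apply a law of large numbers to the other vertices along the branches.

The new ingredient is Proposition 1, an exact line-breaking construction of the dual tree for any passport. It is modelled on the one-type constructions of [1, 6, 7].

### 1.3 Organization of the paper

Section 2 introduces the dual tree and its exact construction. In Section 3 we prove the convergence of marked reduced trees, which contains Theorem 1. Section 4 proves Theorem 2 and Corollary 1, and Section 5 proves Corollary 2.

**Notation.** We write $b=b_n$, $N=n/b$ and $\eta=b/\ell_*+1/b$. Under (A.1), $\eta\to0$. Note that $1/N\le b/\ell_*\le\eta$. Since $\sum_j\rho_j=1-1/n$, we have $h_j>1/2$ for all $j\ne*$. Terms $O(\cdot)$ and $o(\cdot)$ may depend on fixed parameters, but they are uniform over cycles, colours and steps of the construction.

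## 2 Factorizations and their encoding trees

### 2.1 The dual tree

The following encoding is a version of the duality of Goulden and Yong [13]; see also [18]. Set $\alpha_j=\sigma_1\cdots\sigma_j$ and
$$\tilde\sigma_j=\alpha_j\alpha_{j-1}^{-1}=\alpha_{j-1}\sigma_j\alpha_{j-1}^{-1}.$$
This defines a bijection onto the sequences with the same cycle types that satisfy $\tilde\sigma_k\cdots\tilde\sigma_1=\gamma_n$. We identify the cycles of $\sigma_j$ with those of $\tilde\sigma_j$ by conjugation.

The graph $T_n$ has white vertices $1,\dots,n$ and is rooted at $1$. For each non-trivial cycle of $\tilde\sigma_j$, it has a black vertex of colour $j$, joined to the elements of that cycle in their cyclic order. Around a white vertex we order the edges by increasing colour. The corner between the largest and the smallest colour is called *special*.

To describe the law of $T_n$, give each $c\in\mathcal C$ an ordered list of $a_c-1$ *slots*. Take as white vertices a root and these $n-1$ slots. An *admissible tree* is a rooted tree in which:

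- each $c$ has a white parent and has its slots as children;
- no white vertex is adjacent to two cycles of the same colour.

**Lemma 1.** *After naming the cycles of equal colour and length uniformly at random, $T_n$ is a uniform admissible tree. Its contour meets the special corners in the order $1,\dots,n$. For $c\in\mathcal C$, the components of $T_n\setminus\{c\}$ split $\{1,\dots,n\}$ into cyclic intervals. The point $\mathrm e(x/n)$ is a vertex of $P(c)$ if and only if $c$ separates $x$ from $x+1$ (modulo $n$).*

*Proof.* The graph is connected because $\gamma_n$ is transitive. It has $n+|\mathcal C|$ vertices and $n-1+|\mathcal C|$ edges, so it is a tree.

Conversely, the cyclic orders at the black vertices of an admissible tree define permutations $\tilde\sigma_j$ of its white vertices. Starting from the special corner of $x$, the contour passes through black vertices of increasing colours and next reaches the special corner of $\tilde\sigma_k\cdots\tilde\sigma_1(x)$. A tree has a single face, so this product is an $n$-cycle. Numbering the white vertices along it, from the root, inverts the construction. This proves the first two claims.

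The contour visits each component of $T_n\setminus\{c\}$ in a single stretch, so these components are cyclic intervals. Finally, the path from $x$ to $x+1$ contains a vertex $c$ of colour $j$ exactly when $\alpha_{j-1}(x)$ belongs to the cycle $c$ of $\tilde\sigma_j$. This means that $x$ belongs to the corresponding cycle of $\sigma_j$. ∎

### 2.2 An exact line-breaking construction

A *partial tree* $S$ is defined like an admissible tree, but uses only some of the cycles, together with all their slots. Let $|S|$ be its number of white vertices. Let $s_j$ and $R_j$ be its numbers of cycles and of slots of colour $j$. Then $f_j=R_j+s_j$ white vertices of $S$ are adjacent to colour $j$. For a white vertex $z\in S$, let $F(z)$ be the set of colours adjacent to $z$. Define
$$\hat\rho_j=\frac{r_j-R_j}{n-f_j},\qquad \Phi=1-\sum_j\hat\rho_j,\qquad \omega(z)=1-\sum_{j\in F(z)}\hat\rho_j,$$
with $\hat\rho_j=0$ if $R_j=r_j$.

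We have $n-f_j\ge n-|S|=\sum_{j'}(r_{j'}-R_{j'})$, so $\Phi\ge0$. If $R_j<r_j$, then
$$1-\hat\rho_j=\frac{\ell_j-s_j}{n-f_j}>0. \tag{1}$$
Moreover, $\sum_j(n-f_j)\hat\rho_j=n-|S|$, and therefore
$$\sum_{z\in S}\omega(z)=|S|-\sum_jf_j\hat\rho_j=n\Phi . \tag{2}$$

The construction starts from the root alone and proceeds in *rounds*. At the start of a round, choose a white vertex $z\in S$ with probability $\omega(z)/(n\Phi)$. Then repeat the following step, updating all quantities each time.

- With probability $\Phi/\omega(z)$, record $z$ as the next *sample* and end the round.
- For each slot $z'$ of an unused cycle $c$ with $j(c)\notin F(z)$, with probability $1/((n-f_{j(c)})\,\omega(z))$, attach $c$ to $z$ and move to $z'$.

These probabilities sum to $1$. A round can only end when $\Phi>0$, so the next round is well defined.

**Proposition 1.** *Almost surely, the construction eventually uses all the cycles. The resulting admissible tree is uniform. Given this tree, the samples are i.i.d. uniform white vertices.*

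*Proof.* A round attaches no cycle with probability $|S|/n$, which is less than $1$ as long as some cycle is unused. This proves the first claim.

Set $Z(S)=\prod_jZ_j$, where $Z_j=1$ if $s_j=0$, and otherwise
$$Z_j=\frac1{n(\ell_j-1)\cdots(\ell_j-s_j+1)(1-\hat\rho_j)} .$$
We claim that any history consisting of $q$ completed rounds and leading to the current position $(S,z)$ has probability
$$n^{-q}Z(S)\,\omega(z).$$
This holds initially. Ending the round and then choosing $z'$ multiplies the probability by $\frac{\Phi}{\omega(z)}\cdot\frac{\omega(z')}{n\Phi}$, which preserves the formula. Suppose instead that a cycle of colour $j$ is attached, leading to $(S',z')$. Only the factor $Z_j$ changes, and $F(z')=\{j\}$. By (1),
$$Z(S')\,\omega_{S'}(z')=\frac{Z(S)}{n-f_j},$$
which again preserves the formula.

Now fix an admissible tree $T$ and white vertices $z_1,\dots,z_q$ whose ancestral lines contain all the cycles. They determine a unique history. Its transitions all have positive probability. Indeed, if $S\subsetneq T$, some unused cycle of some colour $j$ has its parent in $S$, so that $f_j<|S|$ and $\Phi>0$.

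At the end of this history $\Phi=1$, so it has probability $n^{-q}\cdot nZ(T)$. The number $Z(T)$ depends only on the passport. Summing over all but the first few samples and letting $q\to\infty$ gives the result. ∎

In particular, there are $1/(nZ(T))$ admissible trees, which recovers the formula of [12].

## 3 Convergence of the dual trees

### 3.1 The marked Inhomogeneous CRT

We recall the line-breaking construction of [4, 7]. Let $\xi_i$, $i\geq 1$, be independent exponential variables of rates $\theta_i$, with $\xi_i=\infty$ if $\theta_i=0$. On $\mathbb R_+$, set
$$\mu=\theta_0^2\,\mathrm{Leb}+\sum_{i\ge1}\theta_i\delta_{\xi_i}.$$
Given $\mu$, let $t_1<t_2<\cdots$ be a Poisson process of intensity $\mu([0,t])\,dt$. Given these, sample independent points $z_l$ from $\mu$ restricted to $[0,t_l]$ and normalized.

Starting from $[0,t_1]$, glue the segment $(t_l,t_{l+1}]$ to the point $z_l$, for each $l\ge1$. We call the resulting tree $\mathcal T_\theta$; its completion will not be needed. It has root $0$, leaves $t_1,t_2,\dots$ and hubs $\xi_i$. The branches around each branching point are placed in independent uniform cyclic orders. The first $q$ segments form $\mathcal T_\theta^{(q)}$.

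Given $(\lambda,\beta,\mathcal H)$, we *mark* the following points.

- The points of a Poisson process of intensity $\lambda$ times length. These processes are coupled so as to increase with $\lambda$. If $\lambda=\infty$, we mark all points of degree two.
- The points $z_l$ drawn from the continuous part of $\mu$ for which $U_l\le\beta$, where the $U_l$ are i.i.d. uniform on $[0,\theta_0^2]$.
- The hubs $\xi_i$ with $i\in\mathcal H$.

At time $u$ we use the parameters $(\lambda(u),\beta(u),\mathcal H(u))$. In $T_n$, we mark at time $u$ the black vertices of colour at most $J_n(u)$. In both cases, an edge of a reduced tree is marked if its interior contains a marked point.

**Theorem 3.** *Assume (A.1)–(A.3), and fix $q\ge1$ and $u_1<\dots<u_d$ in $I$. Then the convergence in Theorem 1 holds jointly with that of the marks of all edges and branching points at the times $u_1,\dots,u_d$.*

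Theorem 1 is the case $d=0$. Before proving Theorem 3, we record some identities and two estimates on the construction of Section 2.2.

### 3.2 Estimates along the branches

Let $v_j$ be the sum of $w_c^2$ over all cycles of colour $j$, fixed points included. The sum of $w_c$ over these cycles is $0$, and $(a_c-1)h_j=w_c+\rho_j$. Hence
$$\sum_{j(c)=j}(a_c-1)h_jw_c=v_j,\qquad \sum_{j(c)=j}(a_c-1)^2h_j^2=v_j+\ell_j\rho_j^2 . \tag{3}$$
Let $E$ be the sum of $\rho_j\rho_{j'}\rho_{j''}$ over ordered triples of distinct colours. Expanding in power sums and using $\sum_j\rho_j=1-1/n$, we get $E=\sum_j\rho_jh_j(1-2\rho_j)+O(1/n)$. Substituting $w_c=(a_c-2)h_j+1-2\rho_j$ into the first identity of (3) and summing over $j$ gives
$$\sum_{c\in\mathcal C}x_cy_c+\frac{nE}{b^2}=1+O(b^{-2}). \tag{4}$$
Since $0\le x_c-y_c\le1/b$, it follows that the $x_c$ are bounded and that $\sum_{i\ge1}\theta_i^2\le1$.

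Note that $\Lambda_n(k)\ge(\ell_*-1)/(2b)\to\infty$. Choose $K=K_n\to\infty$. We call $c_1,\dots,c_K$ the *hubs* and the other cycles of $\mathcal C$ *small*. If $K$ grows slowly enough, then
$$K^2\eta\to0,\qquad \frac K{\Lambda_n(k)}\to0,\qquad \sum_{i\le K}|x_{c_i}-\theta_i|\to0,\qquad \max_{c\text{ small}}x_c\to0 ,$$
and, for $r\le d$,
$$\sum_{\substack{c\text{ small}\\ j(c)\le J_n(u_r)}}x_c\to\lambda(u_r),\qquad \sum_{\substack{c\text{ small}\\ j(c)\le J_n(u_r)}}x_cy_c\to\beta(u_r),\qquad \sum_{c\text{ small}}x_cy_c+\frac{nE}{b^2}\to\theta_0^2 . \tag{5}$$
In particular, $\lambda$ and $\beta$ are non-decreasing, $\beta\le\theta_0^2$, and $\beta(u)=0$ whenever $\lambda(u)<\infty$.

We now run the construction in *ticks* $\tau=1,2,\dots$, with natural filtration $(\mathcal F_\tau)$. Let $\kappa_\tau$ be the colour of the last cycle attached up to tick $\tau$, with $\kappa_0=0$. Each tick is of one of two kinds.

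- With probability $\hat\rho_j$, tick $\tau$ is an *ordinary* tick of colour $j$. If $j=\kappa_{\tau-1}$, nothing happens. Otherwise we choose a uniform slot among the unused cycles of colour $j$, attach its cycle at the current position and move to that slot.
- With probability $\Phi$, the tick is a *break*. We record the current position as a sample, start the next round and perform its first step.

This only inserts idle steps into the construction of Proposition 1. An ordinary tick of colour $j$ always results in $\kappa_\tau=j$.

Let $p_\tau(c)$ be the conditional probability, given $\mathcal F_{\tau-1}$, that $c$ is attached at tick $\tau$. For an unused cycle $c$ of colour $j$,
$$p_\tau(c)=\frac{a_c-1}{n-f_j}\Big(\mathbf 1_{\{\kappa_{\tau-1}\ne j\}}+\frac{|S|-f_j}n\Big), \tag{6}$$
where the second term accounts for breaks. For every $c\in\mathcal C$, used or not, set
$$\bar p_\tau(c)=\frac{a_c-1}n\,\mathbf 1_{\{\kappa_{\tau-1}\ne j(c)\}}\le\eta\,x_c .$$

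Fix $L,M\ge1$, and let $\bar w_c=(a_c-2)h_{j(c)}+(2h_{j(c)}-1)^+$, so that $\bar w_c\ge\max(w_c,0)$ on $\mathcal C$. Call $S$ *regular* if
$$\sum_{j\ne*}R_j\le M\eta\ell_*,\qquad R_*\le M\eta n,\qquad \sum_{c\in S}\bar w_c\le Mb . \tag{7}$$
Let $\zeta$ be the first tick that either makes $S$ irregular or is a break attaching no cycle.

**Lemma 2.** *At every tick $\tau\le\zeta$, the current partial tree satisfies*
$$|S|=O(\eta n),\qquad |S|-f_j=O(\eta\ell_j),\qquad \Phi+\sum_j|\rho_j-\hat\rho_j|=O(1/N), \tag{8}$$
*and*
$$\mathbb P(\kappa_\tau\ne j\mid\mathcal F_{\tau-1})=(1+o(1))h_j . \tag{9}$$
*For large $n$ and every $c\in\mathcal C$,*
$$\mathbb P(c\text{ is attached by tick }\zeta\wedge LN)\le(L+1)x_c . \tag{10}$$
*Finally, $\limsup_n\mathbb P(\zeta\le LN)\le CL/M$ for an absolute constant $C$.*

*Proof.* The first two bounds in (8) follow from (7). Indeed, $\ell_j>n/2$ for $j\ne*$, and $|S|-f_*\le1+\sum_{j\ne*}R_j$.

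For the third bound, let $H_j=f_jh_j-s_j$ be the sum of $w_c$ over the cycles of $S$ of colour $j$. Then
$$\rho_j-\hat\rho_j=\frac{H_j}{n-f_j},\qquad 1+\sum_jH_j=\sum_{z\in S}\Big(1-\sum_{j\in F(z)}\rho_j\Big)\ge0 .$$
We have $H_j\ge0$ for $j\ne*$, so (7) gives $\sum_j|H_j|\le2Mb+1$. This proves (8), because $\Phi=1/n+\sum_j(\rho_j-\hat\rho_j)$.

The probability in (9) equals $1-\hat\rho_j+O(\Phi)=h_j+O(1/N)$, and $1/N\le\eta h_j$. This proves (9).

By (6) and (8), for unused $c$ and $\tau\le\zeta$,
$$p_\tau(c)=(1+o(1))\,\bar p_\tau(c)+O(\eta x_c/N). \tag{11}$$
By (9), $\mathbb E[\bar p_\tau(c)\mathbf 1_{\{\tau\le\zeta\}}]\le(1+o(1))x_c/N$ for $\tau\ge2$. The first tick contributes $o(x_c)$. Summing over $\tau$ gives (10).

Next, (3) and (4) give, for large $n$,
$$\sum_{j(c)\ne*}x_c(a_c-1)\le\frac{2b^2+\ell_*}b\le2\eta\ell_*,\qquad \sum_{j(c)=*}x_c(a_c-1)\le\eta n,\qquad \sum_{c\in\mathcal C}x_c\bar w_c\le3b .$$
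For the first bound we used $\sum_{j\ne*}n\rho_j^2\le\sum_{j\ne*}r_j=\ell_*-1$. For the last, $\bar w_c$ equals $w_c$ if $h_{j(c)}>1/2$, and $by_c$ otherwise.

By (10) and Markov's inequality, (7) fails by tick $\zeta\wedge LN$ with probability at most $CL/M$. Lastly, a given tick is a break attaching no cycle with conditional probability $\Phi|S|/n=o(1/N)$. ∎

A white branching point has three adjacent colours, and their cyclic order determines the side on which the new branch lies. We therefore split its weight in two. For $j\ne j'$, let $\omega^+(j,j')$ be the sum of $\rho_{j''}$ over those $j''\notin\{j,j'\}$ for which $(j,j',j'')$ is cyclically increasing. Let $\omega^-(j,j')$ be the sum over the other $j''\notin\{j,j'\}$. Set $\omega^\pm(j,j)=0$. Let $W^\pm(\tau)$ be the sum of $\omega^\pm(\kappa_{\tau'-1},\kappa_{\tau'})$ over the ordinary ticks $\tau'$ with $2\le\tau'\le\tau$.

**Lemma 3.** *Let $g_c\ge0$, $c\in\mathcal C$, be deterministic weights, possibly depending on $n$, such that $G:=\sum_cg_cx_c=O(1)$. The following hold uniformly over $\tau\le\zeta\wedge LN$.*

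*(i) $\sum_{\tau'\le\tau}\sum_cg_c\,\bar p_{\tau'}(c)=G\tau/N+o_{\mathbb P}(1)$.*

*(ii) If $g$ vanishes on the hubs, the same holds with $p_{\tau'}$ in place of $\bar p_{\tau'}$. If moreover $\max_c g_c\to0$, then the sum of $g_c$ over the cycles attached by tick $\tau$ is $G\tau/N+o_{\mathbb P}(1)$.*

*(iii) $W^\pm(\tau)/b=\dfrac{nE}{2b^2}\cdot\dfrac\tau N+o_{\mathbb P}(1)$.*

*Proof.* (i) The term of index $\tau'$ is at most $\eta G$. For $\tau'\geq 2$, its conditional mean given $\mathcal F_{\tau'-2}$ is $(1+o(1))G/N$, by (9). The centred sum is thus a martingale with variance $O(\eta)$, and Doob's inequality applies.

(ii) By (11), it suffices to bound the contribution to (i) of the cycles that are already attached. If $c$ is attached at tick $\tau'-1$, then $\bar p_{\tau'}(c)=0$. For cycles attached earlier, we apply (9) and then (10). The total expected contribution is $O(\sum_cg_cx_c^2)=o(1)$. The last claim follows because the sum of the attached weights differs from its compensator by a martingale with variance $O(\max_c g_c)$.

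(iii) Exchanging $j'$ and $j''$ shows that $\chi(j)=\sum_{j'}\rho_{j'}\omega^\pm(j,j')$ does not depend on the sign. Moreover, $\sum_j\rho_j\chi(j)=E/2$.

By (8), the increment of $W^\pm$ at tick $\tau'$ has conditional mean $\chi(\kappa_{\tau'-1})+O(1/N)$ given $\mathcal F_{\tau'-1}$. In turn, $\chi(\kappa_{\tau'-1})$ has conditional mean $E/2+O(1/N)$ given $\mathcal F_{\tau'-2}$. Both variables lie in $[0,1]$, so the two associated martingales have variance $O(NE+1)$. This is $O(b)$ by (4). Hence $W^\pm(\tau)=\tau E/2+O_{\mathbb P}(\sqrt b)$. ∎

### 3.3 Proof of Theorem 3

We may pass to a subsequence along which $nE/b^2$ converges. We work up to the $q$-th break and up to tick $\zeta\wedge LN$, and we place tick $\tau$ at position $\tau/N\in\mathbb R_+$. At the end we let $M\to\infty$ and then $L\to\infty$. This suffices by Lemma 2, since $t_q<\infty$ almost surely.

*Step 1: rare events.* Let $\mathcal A_r$ be the set of small cycles with colour in $(J_n(u_{r-1}),J_n(u_r)]$, where $J_n(u_0)=0$. Consider the following mutually exclusive types of events at a tick:

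- a break;
- the attachment of $c_i$ by an ordinary tick, for each $i\le K$;
- the attachment of a cycle of $\mathcal A_r$ by an ordinary tick, for each $r$ with $\lambda(u_r)<\infty$.

If some $\lambda(u_r)$ is infinite, we add one more type for the least such $r$. It is the attachment, by an ordinary tick, of a cycle from a subset of $\mathcal A_r$ on which $\sum x_c$ tends to a large constant $\lambda'$. By (6) and (8), the probability that any of the cycles listed here is attached at a break is $O(K\eta)$. We discard that event.

We use the usual Poisson coupling for dependent events (see [11]). Take an independent unit-rate Poisson process for each type. At each tick, read from each process the next interval whose length is the conditional probability of that type. If these probabilities sum to $\epsilon$, the resulting increments can be made to agree with the outcome of the tick, except with probability $O(\epsilon^2)$.

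Here $\epsilon=O(K\eta)$ at each tick, and the sum of $\epsilon$ over all ticks has mean $O(K)$. The coupling therefore fails with probability $O(K^2\eta)\to0$.

By Lemma 3(i), the compensator of hub $c_i$ at position $t$ is $\theta_it+o_{\mathbb P}(1)$, until that hub is attached. By Lemma 3(ii) and (5), the compensators of the classes of small cycles are also asymptotically linear. Under the coupling, the positions of the hubs thus converge to independent exponential variables $\xi_i$ of rates $\theta_i$. The positions of the cycles of $\mathcal A_r$ converge to independent Poisson processes of rates $\lambda(u_r)-\lambda(u_{r-1})$, where $\lambda(u_0)=0$.

*Step 2: the weights $\omega$.* The root, the samples, the current position and the starting points of rounds are $O(q)$ white vertices, each of weight at most $1$. Every other white vertex is of one of the following two kinds.

The first kind is a slot of a cycle $c$ that the construction has not visited. Its weight is $1-\hat\rho_{j(c)}=(1+o(1))h_{j(c)}$. After division by $b$, a cycle $c$ therefore carries weight $(1+o(1))y_c$, up to the $O(q)$ exceptional vertices. A round starting from such a slot makes $c$ a branching point.

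By Lemma 3(ii) and (5), the weight carried by the cycles of $\mathcal A_r$, as a measure on positions, converges to $(\beta(u_r)-\beta(u_{r-1}))\,\mathrm{Leb}$, where $\beta(u_0)=0$. The weight of the remaining small cycles converges likewise to a multiple of Lebesgue measure. Hub $c_i$ carries weight $\theta_i+o(1)$. By (10), the hubs with $i>i_0$ carry expected total weight $O(\sum_{i>i_0}\theta_i^2)+o(1)$.

The second kind is a vertex on a branch, between two cycles of colours $j$ and $j'$. A round starting there creates a white branching point, and the first colour $j''$ of this round has weight $\hat\rho_{j''}$. By (8), the two sides have weights $\omega^\pm(j,j')+O(1/N)$, and the remaining weight is $\Phi=O(1/N)$. There are at most $LN$ such vertices, so these errors sum to $O(1)=o(b)$. By Lemma 3(iii), after division by $b$, the weight of each side converges to $\lim nE/(2b^2)$ times Lebesgue measure.

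Adding the two kinds and using (2) and (5), we get, uniformly in the position $t$,
$$N\Phi=\frac1b\sum_{z\in S}\omega(z)=\theta_0^2t+\sum_{i\le K}\theta_i\mathbf 1_{\{c_i\text{ is attached by position }t\}}+o_{\mathbb P}(1).$$
The compensator of the breaks therefore converges to $\int_0^t\mu([0,s])\,ds$. By Step 1, the positions of the first $q$ breaks converge to $t_1,\dots,t_q$.

At each break, the starting point of the next round is chosen with fresh randomness, in proportion to $\omega$. By the above, its position, the hub it belongs to (if any) and its marks converge jointly to those of $z_l$. If it is a white branching point, the two sides are asymptotically equally likely, independently of these data.

*Step 3: conclusion.* Relabelling the slots of each cycle by independent uniform permutations preserves the law of the construction. It changes only the cyclic orders at the black vertices. These orders are therefore uniform and independent, given everything else.

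In the limit, the hubs, the Poisson points, the breaks and the points $z_l$ drawn from the continuous part of $\mu$ are almost surely distinct. Hence the plane shape of $T_n^{(q)}$ and the marks of its branching points converge.

The marks of the edges converge as well. If $\lambda(u_r)<\infty$, then $\sum_{i\in\mathcal H(u_r)}\theta_i<\infty$. By (10), the marked hubs with $i>i_0$ are then absent with probability tending to $1$ as $n\to\infty$ and then $i_0\to\infty$, and Step 1 handles all other marked cycles. If $\lambda(u_r)=\infty$, letting $\lambda'\to\infty$ shows that all edges are marked with probability tending to $1$.

Finally, apply Lemma 3(ii) with $g_c=1/\Lambda_n(k)$ on the small cycles. Since $K=o(\Lambda_n(k))$, the number of cycles attached between positions $s$ and $t$ is $(t-s+o_{\mathbb P}(1))\Lambda_n(k)$. This gives the convergence of the edge lengths, and Proposition 1 completes the proof. ∎

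## 4 Lamination-valued processes

### 4.1 The continuum setting

The samples in $T_n$ are exchangeable. Theorem 1 therefore shows that the plane order of the leaves $t_1,\dots,t_q$ of $\mathcal T_\theta$ is uniform, for every $q$. The whole order thus has the law of the order of an i.i.d. uniform sequence. Consequently, the asymptotic proportion $V_l$ of leaves preceding $t_l$ exists almost surely, and the $V_l$ are i.i.d. uniform on $[0,1]$. We place the leaf $t_l$ at $\mathrm e(V_l)$, and we regard the root as a leaf placed at $\mathrm e(V_0)$, with $V_0=0$.

A point $z\in\mathcal T_\theta$ that is not a leaf splits the leaves into classes, according to the components of $\mathcal T_\theta\setminus\{z\}$. Each class is a cyclic interval. A *vertex of $z$* is a point of $\mathbb S^1$ every neighbourhood of which contains leaves of two different classes. Let $P(z)$ be the convex hull of the vertices of $z$. We define
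$$\mathbb L_\theta(\lambda,\beta,\mathcal H)=\Big(\overline{\mathbb S^1\cup\bigcup_{z\text{ marked}}\partial P(z)},\ \ \overline{\mathbb S^1\cup\bigcup_{z\text{ marked}}P(z)}\Big).$$

When $\theta_0=1$, the plane tree $\mathcal T_\theta$ is the Brownian CRT coded by twice a Brownian excursion and sampled at the times $V_l$; see [2]. The outline of $\mathbb L_{\rm Br}(\infty,\beta)$ is then the Brownian triangulation [3]. Its triangles are filled independently with probability $\beta$.

### 4.2 Reduced laminations

We now adapt the reduced laminations of [5] to filled polygons, treating both settings at once. In the discrete setting, let $V_1,\dots,V_q$ be i.i.d. uniform on $[0,1]$, take $\lceil nV_l\rceil$ as the $l$-th sample, and set $V_0=1/(2n)$. We work on the event that the root and the samples are distinct leaves of $T_n^{(q)}$. By Theorem 1, its probability tends to $1$.

Let $V_{(0)}<\dots<V_{(q)}$ be the order statistics of $V_0,\dots,V_q$. They cut the circle into closed arcs, called *gaps* and numbered $0,\dots,q$. Set
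$$\delta_q=\frac1{q+1}+\max_{0\le r\le q}\Big|V_{(r)}-\frac r{q+1}\Big| .$$
Every point of gap $r$ is within $2\pi\delta_q$ of $\mathrm e(r/(q+1))$.

To each edge or branching point of the reduced tree, associate the convex hull of the points $\mathrm e(r/(q+1))$, taken over the gaps $r$ whose two end leaves it separates. The *reduced lamination* is the coloured lamination formed by the polygons of the marked edges and marked branching points. It depends only on the marked plane reduced tree.

**Lemma 4.** *In both settings and at all times $u$, the coloured lamination is within distance $4\pi\delta_q$ of the reduced lamination.*

*Proof.* Let $z$ be a marked point or a marked black vertex. Its classes are cyclic intervals; in the discrete setting this is Lemma 1.

If $z$ separates none of the $q+1$ leaves, all the vertices of $P(z)$ lie in a single gap. Then $P(z)$ is within $2\pi\delta_q$ of the circle.

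Otherwise, $z$ is a branching point of the reduced tree or lies inside one of its edges. Every gap whose ends are separated by $z$ contains a vertex of $P(z)$, and every vertex of $P(z)$ lies in such a gap. Hence $P(z)$ is within Hausdorff distance $2\pi\delta_q$ of the corresponding reduced polygon. Every polygon of the reduced lamination arises in this way.

It remains to compare boundaries. Let $A,B$ be compact convex subsets of the plane at Hausdorff distance $\delta$, and let $x\in\partial A$. If $x$ is not in the interior of $B$, then $d(x,\partial B)=d(x,B)\le\delta$. Otherwise, an outer normal ray to $A$ at $x$ leaves $B$ within distance $\delta$. By symmetry, $\partial A$ and $\partial B$ are also within Hausdorff distance $\delta$. ∎

### 4.3 Convergence of the process of laminations

*Proof of Theorem 2.* By Theorem 3, for each fixed $q$ the reduced laminations at times $u_1,\dots,u_d$ converge jointly. By the Glivenko–Cantelli theorem, $\delta_q\to0$ in probability as $q\to\infty$, in the discrete setting after first letting $n\to\infty$. Lemma 4 then gives (i).

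For (ii), fix $q$. Each of the finitely many edges and branching points of the reduced tree changes from unmarked to marked at most once. Theorem 3 gives the joint convergence of the switching times and of the states at the endpoints of the intervals.

In the limit, a switching time within one of the intervals either is the entrance time of a hub or comes from an atomless law, by continuity of $\lambda$ and $\beta$. Each hub belongs to at most one edge or branching point. The switching times are therefore almost surely distinct and interior. Hence the reduced processes, which are step functions, converge for the $J_1$ topology. The bound of Lemma 4 is uniform in $u$, so (ii) follows. ∎

*Proof of Corollary 1.* Pass to a subsequence along which (A.2) holds and $\Gamma_n(k)$ converges. For $J_n=k$ we have $\lambda=\infty$, and all the hubs are marked. If $\max_cx_c\to0$, then $\theta_0=1$, and the limiting outline is the Brownian triangulation.

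Otherwise, we can choose the subsequence so that $\theta_1>0$. The hub $\xi_1$ then has infinitely many classes, so $P(\xi_1)$ has at least four extreme points. Any other point $z$ lies in one component of $\mathcal T_\theta\setminus\{\xi_1\}$. Its vertices lie in the closed arc spanned by the leaves of that component, and the interior of this arc contains no vertex of $\xi_1$. Hence $P(z)$ avoids the interior of $P(\xi_1)$.

The interior of $P(\xi_1)$ is therefore a face of the limiting outline, and it is not a triangle. All faces of the Brownian triangulation are triangles, so the two laws differ. ∎

## 5 Boltzmann factorizations

*Proof of Corollary 2.* By the count following Proposition 1, there are $n^{k-1}$ factorizations into single cycles with given lengths $a_1,\dots,a_k$. Thus $(r_1,\dots,r_k)=(a_1-1,\dots,a_k-1)$ has probability proportional to $\frac{n^k}{k!}\prod_j\nu_{r_j}$.

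This is the law of the successive jumps on $[0,n]$ of a compound Poisson process $Y$ with Lévy measure $(\nu_i)_{i\ge1}$, conditioned on $Y(n)=n-1$. Given the lengths, the factorization is uniform.

We first ignore the conditioning. By the law of large numbers, as $s\to\infty$ there are $(1-\nu_0+o(1))s$ jumps up to time $s$, and their sum is $(1+o(1))s$. Since $V$ is slowly varying, $n\sum_{i>\varepsilon A_n}\nu_i\to0$ for every $\varepsilon>0$. The sum of the squares of the jumps of size at most $\varepsilon A_n$, up to time $un$, has mean $(u+o(1))A_n^2$ and variance $O(\varepsilon^2A_n^4)$. Hence, in probability, the largest jump is $o(A_n)$ and the sum of the squared jumps up to time $un$ is $(u+o(1))A_n^2$.

The variables $(Y(n)-n)/A_n$ converge to a standard Gaussian law. Gnedenko's local limit theorem [14, Theorem 4.2.1] states that $A_n\mathbb P(Y(n)=y)$ is then approximated, uniformly over the supporting lattice, by the lattice span times the Gaussian density at $(y-n)/A_n$. In particular, $\mathbb P(Y(n)=n-1)$ is bounded below by a constant times $1/A_n$, and $\sup_y\mathbb P(Y(n/2)=y)=O(1/A_n)$.

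It follows that, on each half of $[0,n]$, the conditioned law of the increments has bounded density with respect to the unconditioned law. The estimates above therefore remain true under the conditioning.

For a single cycle, (3) gives $v_j=r_j^2h_j(h_j-1/n)$. Since $A_n=o(n)$, we have $h_j\to1$ uniformly in $j$. Hence, in probability,
$$b_n\sim A_n,\qquad \ell_*\sim n,\qquad \max_cx_c\to0,\qquad k\sim(1-\nu_0)n .$$
For $t\ge0$ and $0<u\le1$, we also have, in probability,
$$\Lambda_n(\lfloor t(1-\nu_0)A_n\rfloor)\to t,\qquad \Gamma_n(\lfloor t(1-\nu_0)A_n\rfloor)\to0,\qquad \Lambda_n(\lfloor uk\rfloor)\to\infty,$$
and
$$\Gamma_n(\lfloor uk\rfloor)=\frac{1+o(1)}{A_n^2}\sum_{j\le uk}r_j(r_j-1)\longrightarrow u\Big(1-\frac1{V(\infty)}\Big)=pu .$$

By monotonicity, every subsequence has a further subsequence along which these limits hold almost surely for all $t$ and $u$, under a suitable coupling. We conclude by applying Theorem 2(ii), conditionally on the lengths, with one compact interval for each of the two time scales. ∎

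## References

[1] L. Addario-Berry, A. Blanc-Renaudie, S. Donderwinkel, M. Maazoun and J. B. Martin, The Foata–Fuchs proof of Cayley's formula, and its probabilistic uses, *Electron. Commun. Probab.* 28 (2023).

[2] D. Aldous, The continuum random tree III, *Ann. Probab.* 21 (1993).

[3] D. Aldous, Triangulating the circle, at random, *Amer. Math. Monthly* 101 (1994).

[4] D. Aldous and J. Pitman, Inhomogeneous continuum random trees and the entrance boundary of the additive coalescent, *Probab. Theory Related Fields* 118 (2000).

[5] G. Berzunza Ojeda, C. Holmgren and P. Thévenin, Convergence of trees with a given degree sequence and of their associated laminations, arXiv:2111.07748.

[6] A. Blanc-Renaudie, Limit of trees with fixed degree sequence, preprint (2021).

[7] M. Camarri and J. Pitman, Limit distributions and random trees derived from the birthday problem with unequal probabilities, *Electron. J. Probab.* 5 (2000).

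[8] J. Dénes, The representation of a permutation as the product of a minimal number of transpositions, and its connection with the theory of graphs, *Publ. Math. Inst. Hungar. Acad. Sci.* 4 (1959).

[9] V. Féray and I. Kortchemski, The geometry of random minimal factorizations of a long cycle via biconditioned bitype random trees, *Ann. H. Lebesgue* 1 (2018).

[10] V. Féray, B. Louf and P. Thévenin, Random generation and scaling limits of fixed genus factorizations into transpositions, *Probab. Theory Related Fields* 184 (2022).

[11] D. Freedman, The Poisson approximation for dependent events, *Ann. Probab.* 2 (1974).

[12] I. P. Goulden and D. M. Jackson, The combinatorial relationship between trees, cacti and certain connection coefficients for the symmetric group, *European J. Combin.* 13 (1992).

[13] I. P. Goulden and A. Yong, Tree-like properties of cycle factorizations, *J. Combin. Theory Ser. A* 98 (2002).

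[14] I. A. Ibragimov and Yu. V. Linnik, *Independent and Stationary Sequences of Random Variables*, Wolters-Noordhoff, 1971.

[15] S. K. Lando and A. K. Zvonkin, *Graphs on Surfaces and Their Applications*, Springer, 2004.

[16] C. Marzouk, On scaling limits of random trees and maps with a prescribed degree sequence, arXiv:1903.06138.

[17] P. Thévenin, A geometric representation of fragmentation processes on stable trees, *Ann. Probab.* 49 (2021).

[18] P. Thévenin, Random stable-type minimal factorizations of the $n$-cycle, *Adv. in Appl. Probab.* 54 (2022).
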